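\documentclass[11pt,a4paper]{scrartcl}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{\mathscr{D}}{=}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Spectral Representation and All-Pass Filtering of Stationary Processes with Infinite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
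\maketitle

\begin{abstract}
Converses of Cram\'er's spectral representation theorem are established. A strictly stationary process is the Fourier transform of a $\sigma$-additive random measure if and only if its second moment given the invariant $\sigma$-algebra is finite. The main result is that one filter already detects the variance. For every ergodic process with a moment of order $p\in(1,2]$, the iterates of a non-constant rational all-pass filter are bounded in $L^p$ if and only if the variance is finite, and invariance in law under the filter forces a finite fourth moment. The corresponding criterion for matrix filters is also obtained.

It follows that the law of the output determines a scalar CARMA filter up to sign for every such input with infinite fourth moment, however dependent. We also determine when the spectral noise of a L\'evy process is $\sigma$-additive and when it is a semimartingale.
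\end{abstract}

\noindent\emph{Keywords:} all-pass filter, CARMA process, heavy tails, identifiability, random measure, spectral representation

\section{Introduction}
Cram\'er's theorem writes a stationary process with finite variance as the Fourier transform of a random orthogonal measure. Its usefulness lies in the calculus it provides. Every bounded function of the frequency acts as a filter, and the all-pass filters, whose transfer functions are unimodular, act isometrically. In the theory of continuous time ARMA (CARMA) processes \cite{MS}, the latter move zeros and poles from one half-plane to the other.

How much of this survives for heavy-tailed processes has been studied mainly in the stable case. Makagon and Mandrekar \cite{MM} showed that symmetric $\alpha$-stable moving averages with $1<\alpha<2$ are not Fourier transforms of stable random measures, and Cambanis and Houdr\'e \cite{CH} represented them in the summability sense. Fuchs and Stelzer \cite{FS} obtained a representation of the second kind for regularly varying L\'evy and multivariate CARMA (MCARMA) processes. They proved that the resulting finitely additive noise has dependent increments, and they appealed to the stable case to show that a bona fide representation cannot exist in general. A finitely additive spectral decomposition is in fact available for every stationary process with a moment of order $p>1$ (see \cite{BGM}). This leaves open which infinite variance processes have a bona fide representation, and whether some of them at least retain the action of the all-pass filters.

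We answer these two questions for general stationary processes. The first turns out to be soft. A factorization theorem for random measures shows that a bona fide representation exists exactly when the conditional second moment is finite. In the ergodic, non-atomic case we show in addition that the spectral noise is a semimartingale in the frequency only if it is Gaussian.

The second question leads to our main result, Theorem \ref{T:main}. Consider for example the simplest all-pass filter,
\[(\mathcal UX)_t=2\int_0^\infty e^{-s}X_{t-s}\,ds-X_t .\]
For \emph{every} ergodic process $X$ with $\E|X_0|^p<\infty$, where $1<p\le2$, we prove that
\[\sup_{n\ge0}\E|(\mathcal U^nX)_0|^p<\infty\iff\E|X_0|^2<\infty,
\qquad\text{and}\qquad \mathcal UX\eqd X\ \Longrightarrow\ \E|X_0|^4<\infty .\]
The same is true for all non-constant rational all-pass filters, and for matrix filters it is true outside the eigenspaces with constant eigenvalue. No regular variation, mixing or linear structure is assumed. As a consequence, heavy tails alone identify a scalar CARMA filter, including its phase. The identification theorems known to us require independent innovations, as in \cite{Kanter,LR,Cheng}, or finite higher order cumulants of a prescribed form, as in \cite{Velasco}.

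The closest analytic results concern operator norms. The powers of a unimodular multiplier with curved phase are unbounded on $L^p(\R)$ for $p\ne2$ (see \cite{Hormander,Brenner,LO}). By transference this yields \emph{some} process with unbounded iterates, whereas we have to treat each individual process. For periodic processes our theorem comes down to the $L^4$ argument of Zygmund \cite{Zygmund}. For continuous spectra, the corresponding estimate on one dyadic range of iterates carries a logarithmic loss \cite{Cordoba}, which is caused by Besicovitch sets \cite{Fefferman} and would be fatal here. We remove it by averaging over the number of iterations on a logarithmic scale. The Gaussian telescoping used for this is borrowed from the work of Kova\v{c} \cite{Kovac} and Durcik \cite{Durcik} on entangled multilinear forms. An iteration over scales, in the spirit of \cite{BD}, then leads from $L^4$ to every exponent $p>1$.

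Section 2 fixes the notation and collects facts about filters. Section 3 treats bona fide representations and the resulting noise. The main theorem is proved in Section 4 and applied to L\'evy and CARMA processes in Section 5. The appendix contains the deterministic $L^4$ estimate.

\section{Preliminaries}
\subsection{Notation}
Euclidean and operator norms are denoted by $\|\cdot\|$. We write $\|X\|_p=(\E\|X\|^p)^{1/p}$ for random vectors and $\|f\|_{L^p}$ for functions on $\R$. For a bounded interval $I$ we set
\[[f]_I:=\Big(\frac1{|I|}\int_I|f(x)|^2\,dx\Big)^{1/2}.\]
We fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The constant $C$ may change from line to line.

Throughout, $(\theta_t)_{t\in\R}$ is a jointly measurable group of measure preserving transformations of a probability space, and $\cI$ is the $\sigma$-algebra of a.s.\ invariant events. A random vector $X$ in $\C^d$ is identified with the strictly stationary process $X_t=X\circ\theta_t$. Every measurable strictly stationary process can be realized in this way on its path space. We call $X$ ergodic if $\cI$ is trivial. The relation $X\eqd Y$ means that the two \emph{processes} have the same finite dimensional distributions.

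\subsection{Random Measures and Filters}
A \emph{random measure} is a map $M$ from the Borel sets of $\R$ to the $\C^d$-valued random vectors which is $\sigma$-additive in probability. Neither independence nor moments are required. The next result combines the boundedness theorem of Talagrand \cite{Talagrand} and Kalton, Peck and Roberts \cite{KPR} with Maurey's factorization theorem \cite{Maurey}.

\begin{Theorem}[cf.\ \cite{KW}, Appendix B]\label{T:fact}
Let $M$ be a random measure. Then all bounded Borel functions $f$ are $M$-integrable, and there is a random variable $w>0$ such that $\E\big[w\,\|\int f\,dM\|^2\big]\le\sup|f|^2$ for all of them.
\end{Theorem}

Let $\cA$ be the algebra of scalar or $d\times d$ matrix functions $m(\la)=m_\infty+\int e^{-i\la s}k(s)\,ds$ with $k\in L^1(\R)$, normed by $\|m\|_\cA=\|m_\infty\|+\|k\|_{L^1}$. It contains the smooth functions with compact support and the bounded rational functions. For $X\in L^p$, $p\ge1$, the filter with transfer function $m$ is
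\[m(D)X:=m_\infty X+\int k(s)X_{-s}\,ds .\]
The map $m\mapsto m(D)$ is multiplicative, and $\|m(D)X\|_p\le\|m\|_\cA\|X\|_p$. On $L^2$ the norm of $m(D)$ is at most $\sup\|m\|$. If $X\eqd Y$, then $m(D)X\eqd m(D)Y$. We use the same notation for the corresponding convolution operators on $\R$.

Let $Z\subset\R$ be finite and non-empty, and put $\delta(\la)=\operatorname{dist}(\la,Z)$. Mikhlin's multiplier theorem, applied around each point of $Z$, and transference give the following.

\begin{Theorem}[cf.\ \cite{CW}]\label{T:mikhlin}
Let $1<q<\infty$. If $m\in C_c^\infty(\R\setminus Z)$ satisfies $\|m\|+\delta\|m'\|\le1$, then $\|m(D)X\|_q\le C\|X\|_q$, where $C$ depends only on $q$, $Z$ and $d$.
\end{Theorem}

Choose a Whitney partition of unity on $\R\setminus Z$. That is, take points $\la_j\notin Z$, radii $r_j=\delta(\la_j)/10$ and functions $\psi_j\in C_c^\infty(\la_j-r_j,\la_j+r_j)$ such that $0\le\psi_j\le1$, $|\psi_j'|\le C/r_j$, $\sum_j\psi_j=1$ on $\R\setminus Z$, and the intervals $J_j=[\la_j-3r_j,\la_j+3r_j]$ have bounded overlap. We set
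\[\chi_j(\la)=\chi\big((\la-\la_j)/r_j\big),\qquad \Psi_N(\la)=\chi(\la/N)-\sum_{z\in Z}\chi\big(N(\la-z)\big).\]
Then $\chi_j\psi_j=\psi_j$ and $\|\Psi_N\|_\cA\le C$. For large $N$ we have $\Psi_N\in C_c^\infty(\R\setminus Z)$.

\begin{Lemma}\label{L:LP}
Let $X\in L^p$ with $1<p\le2$.
\begin{enumerate}[(i)]
\item If $m_j\in C_c^\infty(J_j)$ and $\|m_j\|+r_j\|m_j'\|\le1$ for all $j$, then $\sum_j\|m_j(D)X\|_p^2\le C\|X\|_p^2$.
\item If $X$ is ergodic, then $\Psi_N(D)X\to X-X^\circ$ in $L^p$, where $\|X^\circ\|_\infty\le C\|X\|_p$. Moreover, for $2\le q<\infty$,
\[\|X\|_q\le C\|X\|_p+C\Big(\sum_j\|\psi_j(D)X\|_q^2\Big)^{1/2}.\]
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Theorem \ref{T:mikhlin} applies uniformly to all finite sums $\sum\pm m_j$. By Khintchine's inequality, $\|(\sum_j\|m_j(D)X\|^2)^{1/2}\|_p\le C\|X\|_p$. Since $p\le2$, Minkowski's inequality gives the claim.

(ii) We have $\chi(D/N)X\to X$ in $L^p$. By the mean ergodic theorem, $\chi(N(D-z))X$ converges in $L^p$ to some $X^z$ with $X^z\circ\theta_t=e^{izt}X^z$ and $\|X^z\|_p\le\|X\|_p$. The random variable $\|X^z\|$ is invariant and hence constant. This proves the first claim with $X^\circ=\sum_zX^z$.

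For the second we may assume that the right-hand side is finite. For a finite set $F$ and $Y\in L^{q'}$, part (i) yields
\[\Big|\E\Big\langle\sum_{j\in F}\psi_j(D)X,Y\Big\rangle\Big|=\Big|\sum_{j\in F}\E\langle\psi_j(D)X,\chi_j(D)Y\rangle\Big|\le C\Big(\sum_j\|\psi_j(D)X\|_q^2\Big)^{1/2}\|Y\|_{q'} .\]
If $F$ is large enough, then $\Psi_N(D)X=\Psi_N(D)\sum_{j\in F}\psi_j(D)X$. So $\|\Psi_N(D)X\|_q$ is bounded by $C$ times the same square sum, and Fatou's lemma concludes the proof.
\end{proof}

\section{Bona Fide Spectral Representations}
In this section we characterize the stationary processes with a $\sigma$-additive spectral noise, and then those for which this noise is a semimartingale.

\subsection{Existence}
\begin{Theorem}\label{T:cramer}
For a strictly stationary process $X$ the following are equivalent.
\begin{enumerate}[(i)]
\item There is a random measure $M$ with $X_t=\int e^{it\mu}M(d\mu)$ a.s.\ for every $t\in\R$.
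\item $\E[\|X\|^2\mid\cI]<\infty$ a.s.
\end{enumerate}
In particular, no ergodic process with infinite variance satisfies (i).
\end{Theorem}
\begin{proof}
Put $V=\E[\|X\|^2\mid\cI]\in[0,\infty]$. Assume (i) and let $w$ be as in Theorem \ref{T:fact}. Then $\E[w\|X_t\|^2]\le1$ for all $t$. By Birkhoff's theorem for non-negative variables, $T^{-1}\int_0^T\|X_t\|^2dt\to V$ a.s. Fatou's lemma gives $\E[wV]\le1$, and (ii) follows.

If (ii) holds, then $X/(1+V)$ is square integrable and has a Cram\'er measure $M_0$. Since $V$ is invariant, $M=(1+V)M_0$ satisfies (i).
\end{proof}

\subsection{The Spectral Noise as a Semimartingale}
A semimartingale defines a random measure. In view of Theorem \ref{T:cramer} it is therefore natural to assume a finite variance in the next result.

\begin{Theorem}\label{T:semi}
Let $X\in L^2$ be ergodic, with a spectral measure without atoms and with Cram\'er measure $M$. Let $0\le a<b$. Then $S_\la=M([a,\la])$, $\la\in[a,b]$, has a modification which is a semimartingale if and only if $S$ is a Gaussian process.
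\end{Theorem}
\begin{proof}
The increments of $S$ are centered. By strict stationarity and $a\ge0$, an increment is orthogonal to every disjoint increment and to its complex conjugate. Hence a Gaussian $S$ has independent increments and is a martingale.

Conversely, let $S$ be a semimartingale. By Stricker's theorem we may use its augmented natural filtration. We have
\begin{equation}\label{E:equiv}
S_\la\circ\theta_t=\int_a^\la e^{it\mu}\,dS_\mu,\qquad t\in\R,
\end{equation}
so every $\theta_t$ preserves this filtration. By \eqref{E:equiv} the increasing process $\sum_{\mu\le\la}\|\Delta S_\mu\|^2$ is invariant and hence deterministic. As $S$ is continuous in probability, it has no jumps.

Let $B$ be a continuous process of finite variation with $B_\la\circ\theta_t=\int_a^\la e^{ict\mu}dB_\mu$ for all $t$ and some $c\ne0$. By Wiener's lemma, $T^{-1}\int_0^T\|B_\la\circ\theta_t\|^2dt\to0$ a.s. Stationarity then gives $\E[\|B_\la\|\wedge1]=0$, so $B=0$.

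By \eqref{E:equiv} and the uniqueness of the canonical decomposition, this applies with $c=1$ to the finite variation part of $S$. Thus $S$ is a continuous local martingale. It also applies with $c=2$ to the brackets $[S^j,S^k]$ of the components, which therefore vanish. The brackets $[S^j,\ov{S^k}]$ are invariant and hence deterministic. So $(\operatorname{Re}S,\operatorname{Im}S)$ is a continuous local martingale with deterministic brackets, and it is Gaussian by L\'evy's theorem.
\end{proof}

\section{All-Pass Filters}
Theorem \ref{T:cramer} concerns all bounded transfer functions at once. We now show that the powers of one smooth transfer function suffice. All processes in this section are ergodic.

\begin{Definition}[\textbf{All-Pass Filter}]
An {\rm all-pass filter} is a $d\times d$ matrix $U$ of rational functions such that $U(\la)$ is unitary for all $\la\in\R$.
\end{Definition}

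By Rellich's theorem \cite[Theorem II.1.10]{Kato}, applied on $\R$ and to $U(1/\la)$ near $0$, we can write
\begin{equation}\label{E:rellich}
U(\la)=\sum_le^{i\ph_l(\la)}\Pi_l(\la).
\end{equation}
Here the sum is finite, the $\ph_l$ are real, the functions $e^{i\ph_l}$ are distinct, and the $\Pi_l(\la)$ are mutually orthogonal projections with sum $I_d$. All $\ph_l$ and $\Pi_l$ are analytic on $\R$, and near $+\infty$ and near $-\infty$ they are convergent power series in $1/\la$. We call $l$ \emph{dispersive} if $\ph_l$ is not constant, and we define
\[\Pi_U:=\sum_{l\text{ dispersive}}\Pi_l .\]
If $\ph_l$ is constant, then $\Pi_l(\la)$ is the projection onto the kernel of the rational matrix $U(\la)-e^{i\ph_l}I_d$ for all but finitely many $\la$. It is therefore rational. Hence $\Pi_U$ is rational and bounded. If no eigenvalue of $U$ is constant, then $\Pi_U=I_d$. This is the case for every non-constant scalar $U$.

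\begin{Theorem}\label{T:main}
Let $U$ be an all-pass filter and $1<p\le2$. There is a constant $C=C(U,p)$ such that the following holds for every ergodic $X\in L^p$.
\begin{enumerate}[(i)]
\item The sequence $(U(D)^nX)_{n\ge0}$ is bounded in $L^p$ if and only if $\Pi_U(D)X\in L^2$, and
\[\|\Pi_U(D)X\|_2\le C\sup_{n\ge0}\|U(D)^nX\|_p .\]
\item If $U(D)X\eqd X$, then $\|\Pi_U(D)X\|_4\le C\|X\|_p$.
\end{enumerate}
\end{Theorem}

The proof is preceded by a lemma and a proposition on one frequency band. We call a smooth function $\ph:[-3,3]\to\R$ \emph{$K$-regular}, where $K\ge1$, if $|\ph''|\ge1/K$ and $|\ph^{(k)}|\le K$ for $1\le k\le7$. For such a $\ph$, a center $z\in\R$ and $t\ge0$ we set
\[V_t:=v_t(D),\qquad v_t(\la):=\chi(\la-z)\,e^{it\ph(\la-z)} .\]
Given $R>0$, we write $I_n=[nR,(n+1)R)$ for $n\in\mathbb Z$. The following lemma is proved in the appendix.

\begin{Lemma}\label{L:L4}
There are $C$ and $R_*\ge2$, depending only on $K$, such that
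\[\int_{R^2}^T\|V_tf\|_{L^4}^4\,\frac{dt}t\le C\log T\cdot R\sum_{n}[f]_{I_n}^4\]
for all $R\ge R_*$, all $T\ge R^2$ and all $f\in L^2(\R)$ with compact support.
\end{Lemma}

\begin{Proposition}\label{P:band}
Let $1<p<4/3$. Let $X\in L^p$ be scalar and ergodic, with $V_0X=X$ and $A^*:=\sup_{t\ge0}\|V_tX\|_p<\infty$. Then, with $C=C(p,K)$,
\[\|X\|_2\le C\liminf_{T\to\infty}A(T),\qquad\text{where}\quad A(T):=\Big(\frac1{\log T}\int_1^T\|V_tX\|_p^2\,\frac{dt}t\Big)^{1/2}.\]
\end{Proposition}
\begin{proof}
We may assume $X\ne0$. Define $\beta$ by $\frac34=\frac\beta p+\frac{1-\beta}2$, that is, $\beta=p/(4-2p)$. Since $p>1$ we have $\frac12<\beta<1$, so we can fix $\kappa$ with
\begin{equation}\label{E:kappa}
\kappa>2\qquad\text{and}\qquad\kappa(1-\beta)<1 .
\end{equation}
We study the local energy $G(R):=\big\|[X]_{[0,R)}\big\|_p$, where the bracket refers to the sample path $x\mapsto X_x$.

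\medskip\noindent\textbf{Step 1}: \emph{Preparations.} Let $k_t$ be the convolution kernel of $V_t$. It is a Schwartz function. If $|x|\ge2Kt$, the phase $\xi+(t/x)\ph(\xi)$ has derivative at least $\frac12$ and bounded higher derivatives. Two integrations by parts give
\begin{equation}\label{E:kernel}
|k_t(x)|\le Cx^{-2}\qquad\text{for }|x|\ge\max(1,2Kt).
\end{equation}
Almost surely $\int|X_y|(1+y^2)^{-1}dy<\infty$. Hence $u_t(x):=\int k_t(x-y)X_y\,dy$ is defined for all $t$ and $x$, and it is a version of $(V_tX)_x$. Since $V_0X=X$, we have $X_x=u_0(x)$ for almost all $x$. Moreover $\sup_{0\le x\le1}|u_0(x)|\le C\int|X_y|(1+y^2)^{-1}dy$. This gives the second of the inequalities
\begin{equation}\label{E:apriori}
\|X\|_p\le G(R)\le CR\|X\|_p,\qquad R\ge1,
\end{equation}
and the first is Jensen's inequality.

\medskip\noindent\textbf{Step 2}: \emph{Comparison of two scales.} Let $R\ge R_*$ and $T=R^\kappa$, and let $W=mR$ be the least integer multiple of $R$ with $W\ge2KT$. We claim that
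\begin{equation}\label{E:two}
G(R)\le C\,A(T)^\beta G(W)^{1-\beta}+C\,A(T).
\end{equation}
Let $\mu$ be the probability measure proportional to $dt/t$ on $[R^2,T]$. Its normalizing constant is $(1-2/\kappa)\log T$. Fix a sample path, put $g_n=[X]_{I_n}$, and define
\[f(x):=\sum_{n=0}^{m-1}g_n^{-2/3}X_x\one_{I_n}(x),\qquad S:=R\sum_{n=0}^{m-1}g_n^{4/3},\]
where terms with $g_n=0$ are omitted. Then
\[\int X_x\ov{f(x)}\,dx=S,\qquad R\sum_n[f]_{I_n}^4=S,\qquad\|f\|_{L^1}\le W^{3/4}S^{1/4}.\]
Since $|v_t|^2=v_0^2$ and $V_0^2X=X$, Fubini's theorem shows that $S=\int u_t\,\ov{V_tf}\,dx$ for every $t$. We integrate this identity with respect to $\mu$.

On $[-W,2W]$ we use H\"older's inequality and the bound $\int\|V_tf\|_{L^4}^4\,\mu(dt)\le CS$ from Lemma \ref{L:L4}. Outside this interval, \eqref{E:kernel} gives $|V_tf(x)|\le C\|f\|_{L^1}x^{-2}$. After division by $W^{3/4}S^{1/4}$ we obtain
\begin{equation}\label{E:path}
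(S/W)^{3/4}\le CN_{4/3}+C\int\!\!\int_{|x|\ge W}|u_t(x)|\,x^{-2}\,dx\,\mu(dt),
\end{equation}
where
\[N_q:=\Big(\frac1{3W}\int\!\!\int_{-W}^{2W}|u_t(x)|^q\,dx\,\mu(dt)\Big)^{1/q}.\]

Now take $L^p$ norms over the probability space. The left-hand side of \eqref{E:path} is at least $(m^{-1}\sum_{n=0}^{m-1}g_n^p)^{1/p}$, which has norm $G(R)$. By stationarity, $N_p$ and the last term in \eqref{E:path} both have norm at most $CA(T)$. To estimate $N_2$, split the path into its restriction to $[-4W,4W)$ and the rest. Plancherel's theorem for the first part and \eqref{E:kernel} for the second give
\[N_2\le C[X]_{[-4W,4W)}+C\int_{|y|\ge4W}|X_y|\,y^{-2}\,dy .\]
Hence $\|N_2\|_p\le CG(W)+C\|X\|_p\le CG(W)$. Finally $N_{4/3}\le N_p^\beta N_2^{1-\beta}$, so that $\|N_{4/3}\|_p\le\|N_p\|_p^\beta\|N_2\|_p^{1-\beta}$. This proves \eqref{E:two}.

\medskip\noindent\textbf{Step 3}: \emph{Iteration.} Put $h(R)=\log^+(G(R)/A^*)$. Since $A(T)\le A^*$ and $\|X\|_p\le A^*$, it follows from \eqref{E:two} and \eqref{E:apriori} that
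\[h(R)\le C+(1-\beta)h(W)\qquad\text{and}\qquad h(R)\le C+\log R .\]
Start from $R_0=R\ge R_*$, and let $R_{n+1}$ be the number $W$ belonging to $R_n$. Then $R_n\le R_{n+1}\le CR_n^\kappa$, so $\log R_n\le\kappa^n(\log R+C)$. Therefore
\[h(R)\le C/\beta+(1-\beta)^n\big(C+\kappa^n(\log R+C)\big).\]
The last term tends to $0$ by \eqref{E:kappa}. Thus $G(R)\le CA^*$ for all $R\ge R_*$.

By Birkhoff's theorem $[X]_{[0,R)}\to\|X\|_2\in(0,\infty]$ a.s., and Fatou's lemma gives $\|X\|_2\le\liminf_RG(R)<\infty$. On the other hand $G(W)\le\|X\|_2$, because $p\le2$. Let $R\to\infty$ in \eqref{E:two} along a sequence for which $A(R^\kappa)$ tends to $a:=\liminf_TA(T)$. We get $\|X\|_2\le Ca^\beta\|X\|_2^{1-\beta}+Ca$, and hence $\|X\|_2\le Ca$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
If $\Pi_U(D)X\in L^2$, then
\[U(D)^nX=U(D)^n\Pi_U(D)X+\sum_{l\text{ not dispersive}}e^{in\ph_l}\Pi_l(D)X\]
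is bounded in $L^p$. It remains to prove the two inequalities. For these we may decrease $p$, so we assume $p<4/3$. From now on $l$ denotes a dispersive index.

\medskip\noindent\textbf{Step 1}: \emph{Reduction to bands.} As $\ph_l$ is bounded, analytic and not constant, $\ph_l''$ does not vanish identically. Being analytic at $\pm\infty$ as well, it has finitely many zeros. Let $Z$ consist of $0$ and the zeros of all $\ph_l''$, and use the partition of unity of Section 2.2. The power series expansions at the points of $Z$ and at $\pm\infty$ show that, on $\R\setminus Z$,
\begin{equation}\label{E:symbol}
|\ph_l'|+\|\Pi_l'\|\le C/\delta\qquad\text{and}\qquad|\ph_l^{(k)}|\le C\,|\ph_l''|\,\delta^{2-k},\quad3\le k\le7 .
\end{equation}
In particular $\log|\ph_l''|$ varies by at most a constant on each $J_j$. With $c_{lj}=r_j^2|\ph_l''(\la_j)|$, the functions
\[\ph_{lj}(\xi):=c_{lj}^{-1}\big(\ph_l(\la_j+r_j\xi)-\ph_l(\la_j)-r_j\xi\,\ph_l'(\la_j)\big)\]
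are therefore $K$-regular for one $K=K(U)$. Define
\[X^{lj}:=(\psi_j\Pi_l)(D)X,\qquad E^{lj}_t:=(\chi_je^{it\ph_l})(D).\]
Consider the ergodic flow $(\theta_{t/r_j})_{t\in\R}$, and form the operators $V_t$ for this flow with phase $\ph_{lj}$ and center $\la_j/r_j$. Then $V_0X^{lj}=X^{lj}$. Moreover $E^{lj}_t$ is the composition of $V_{c_{lj}t}$, a shift and a unimodular constant. The last two do not affect any $L^q$ norm.

\medskip\noindent\textbf{Step 2}: \emph{Proof of (i).} Assume $A:=\sup_n\|U(D)^nX\|_p<\infty$. For $t=n+s$ with $0\le s<1$, formula \eqref{E:rellich} gives
\begin{equation}\label{E:ns}
E^{lj}_tX^{lj}=(\psi_je^{is\ph_l}\Pi_l)(D)\,U(D)^nX .
\end{equation}
By \eqref{E:symbol} and Lemma \ref{L:LP}(i), it follows that $\sum_j\|E^{lj}_tX^{lj}\|_p^2\le CA^2$ for all $t\ge0$. The lower limit of the logarithmic means of a bounded function does not change when $t$ is replaced by $c_{lj}t$. So Proposition \ref{P:band}, applied to each component, yields
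\[\|X^{lj}\|_2^2\le C\liminf_{T\to\infty}\frac1{\log T}\int_1^T\|E^{lj}_tX^{lj}\|_p^2\,\frac{dt}t\]
with $C$ independent of $j$. Summing and using Fatou's lemma, we obtain
\begin{equation}\label{E:sum}
\sum_{l,j}\|X^{lj}\|_2^2\le CA^2 .
\end{equation}
Since $\psi_j(D)\Pi_U(D)X=\sum_lX^{lj}$, Lemma \ref{L:LP}(ii) with $q=2$ proves (i).

\medskip\noindent\textbf{Step 3}: \emph{Bounded processes.} Let $Y$ be scalar and bounded, and let $V_t$ belong to any $K$-regular phase and any center. Apply Lemma \ref{L:L4} with $T=R^3$ to $f(x)=Y_x\one_{[0,NR)}(x)$. Take expectations, divide by $NR$ and let $N\to\infty$. For fixed $t$, the difference $V_tf(x)-(V_tY)_x$ tends to $0$ uniformly on $[\sqrt N,NR-\sqrt N]$. Hence Fatou's lemma gives
\[\frac1{\log R}\int_{R^2}^{R^3}\|V_tY\|_4^4\,\frac{dt}t\le C\,\E\big[[Y]_{[0,R)}^4\big].\]
As $R\to\infty$, the right-hand side tends to $C\|Y\|_2^4$ by the ergodic theorem. Summing over components and using Step 1, we conclude that for every bounded random vector $Y$ and all $l,j$ there is $t\ge0$ with $\|E^{lj}_tY\|_4\le C\|Y\|_2$.

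\medskip\noindent\textbf{Step 4}: \emph{Proof of (ii).} Assume $U(D)X\eqd X$. Then \eqref{E:sum} holds with $A=\|X\|_p$, and \eqref{E:ns} shows that $E^{lj}_nX^{lj}\eqd X^{lj}$ for all integers $n\ge0$.

Fix $l,j$ and $\vep>0$. Choose a bounded $Y$ with $\|Y-X^{lj}\|_2\le\vep$, and choose $t=n+s$ as in Step 3. By Theorem \ref{T:mikhlin} and \eqref{E:symbol}, the operator $E^{lj}_{-s}$ is bounded on $L^4$, uniformly in $j$ and $s$. Therefore
\[E^{lj}_nX^{lj}=E^{lj}_{-s}E^{lj}_tY+E^{lj}_{-s}E^{lj}_t(X^{lj}-Y)\]
is the sum of a vector with $L^4$ norm at most $C(\|X^{lj}\|_2+\vep)$ and a vector with $L^2$ norm at most $\vep$. For every $b>0$, the equality in law now gives
\[\big\|\,\|X^{lj}\|\wedge b\,\big\|_4\le C(\|X^{lj}\|_2+\vep)+\sqrt{b\vep}.\]
Let $\vep\to0$ and then $b\to\infty$. We obtain $\|X^{lj}\|_4\le C\|X^{lj}\|_2$. Together with \eqref{E:sum} and Lemma \ref{L:LP}(ii) for $q=4$, this proves (ii).
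\end{proof}

\begin{Remark}\mbox{}
\begin{enumerate}[(i)]
\item Ergodicity cannot be omitted. A real stationary Gaussian process with mean zero, multiplied by an independent random variable, is invariant in law under all real scalar all-pass filters. Its variance may be infinite.
\item The curvature of the phase cannot be omitted either, since the delays $e^{-ic\la}$ preserve every stationary law. Rationality is used only to obtain \eqref{E:rellich} and \eqref{E:symbol}. Proposition \ref{P:band} also covers, for example, the free Schr\"odinger evolution of band-limited stationary data.
\item The condition $p>1$ is exactly what makes \eqref{E:kappa} possible. We do not know whether Theorem \ref{T:main} extends to $p\le1$, or whether tightness of the iterates would suffice in (i).
\end{enumerate}
\end{Remark}

\section{Consequences for L\'evy and CARMA Processes}
We first return to the setting of \cite{FS}. Let $L$ be a L\'evy process in $\R^d$ with mean zero and L\'evy measure $\nu$. Assume that $L$ is regularly varying with index in $(1,2]$ or square integrable. Its spectral noise is the finitely additive set function given by
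\[M([a,b))=\int\frac{e^{-ias}-e^{-ibs}}{2\pi is}\,L(ds).\]
The next result completes \cite[Remark 4.6]{FS} and sharpens \cite[Theorem 3.7]{FS}. It includes the case of index $2$ and infinite variance.

\begin{Corollary}
Let $0\le a<b<\infty$.
\begin{enumerate}[(i)]
\item The restriction of $M$ to the subintervals of $[a,b)$ extends to a random measure if and only if $\E\|L_1\|^2<\infty$.
\item The process $M([a,\la))$, $\la\in[a,b]$, has a semimartingale modification if and only if $\nu=0$.
\item An MCARMA process driven by $L$ is the Fourier transform of some random measure if and only if it has finite variance.
\end{enumerate}
\end{Corollary}
\begin{proof}
Moving averages of $L$ are ergodic, so (iii) is a case of Theorem \ref{T:cramer}. The sufficiency in (i) is the $L^2$ theory of \cite{MS}. In (ii) it holds because $M$ is then centered Gaussian with independent increments on $[0,\infty)$.

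For the necessity, take $0\ne\psi\in C_c^\infty(a,b)$ and let $k$ be the kernel of $\psi(D)$. The integral in \cite[proof of Theorem 3.4]{FS} is a limit in probability of integrals of step functions, which can be taken to converge uniformly. So it agrees with the integral with respect to any random measure extending $M$, and
\[X_t:=\int e^{it\mu}\psi(\mu)\,M(d\mu)=\int k(t-s)\,L(ds).\]
Theorem \ref{T:cramer} gives $X\in L^2$. The L\'evy measure of $X_0$ is the image of $ds\otimes\nu$ under $(s,x)\mapsto k(s)x$, away from the origin. Its second moment is $\|k\|_{L^2}^2\int\|x\|^2\nu(dx)$, which proves (i).

Under the hypothesis of (ii), $M$ extends to a random measure on $[a,b)$, so $X\in L^2$ again. The Cram\'er measure $\psi\,dM$ of $X$ defines a semimartingale on $[a,b]$. By Theorem \ref{T:semi}, $X$ is Gaussian, and hence $\nu=0$.
\end{proof}

We turn to identification. A CARMA process with polynomials $P$ and $Q$ can be written as $g(D)X$. Here $X$ is the Ornstein--Uhlenbeck process with unit rate driven by the same noise, and $g(\la)=(1+i\la)P(i\la)^{-1}Q(i\la)$ is a bounded rational function. In the next theorem $X$ is an arbitrary ergodic process, and the filters need not be causal or invertible.

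\begin{Theorem}\label{T:ident}
Let $X$ be ergodic with $\E\|X\|^p<\infty$ for some $p>1$.
\begin{enumerate}[(i)]
\item Let $g$ be a bounded rational $d\times d$ matrix with $\det g\not\equiv0$, and let $U$ be an all-pass filter. If $g(D)X\eqd(gU)(D)X$, then $\Pi_U(D)X\in L^4$.
\item Let $d=1$ and $\E|X|^4=\infty$. Let $g_1,g_2$ be bounded rational functions of $i\la$ with real coefficients. If $g_1(D)X\eqd g_2(D)X$, then $g_2=\pm g_1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We may assume $p\le2$.

(i) Let $Z$ consist of $0$ and the real zeros of $\det g$. For large $N$ the function $\Psi_Ng^{-1}$ is smooth with compact support. Applying this filter to both outputs gives $\Psi_N(D)X\eqd U(D)\Psi_N(D)X$. By Lemma \ref{L:LP}(ii) we may pass to the limit, so $X-X^\circ$ is invariant in law under $U(D)$. Since $X^\circ$ is bounded, Theorem \ref{T:main}(ii) gives the claim.

(ii) Suppose first that $|g_1|\not\equiv|g_2|$ on $\R$. Then $Z=\{0\}\cup\{\la:|g_1(\la)|=|g_2(\la)|\}$ is finite. Fix $j$, and assume by symmetry that $|g_2|<|g_1|$ on $J_j$. The function $r=\chi_jg_2/g_1$ is smooth with compact support, and $\sup|r|<1$. Hence
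\[\|r^n\|_\cA\le C\big(\|r^n\|_{L^2}+\|(r^n)'\|_{L^2}\big)\to0 .\]
Applying the filter $\psi_j/g_1$ to both outputs shows that $\psi_j(D)X\eqd r(D)\psi_j(D)X$. By iteration, $\psi_j(D)X=0$. This holds for all $j$, so $X\in L^4$ by Lemma \ref{L:LP}(ii), a contradiction.

Thus $|g_1|\equiv|g_2|$. Unless both functions vanish identically, $U=g_2/g_1$ is an all-pass filter. If it were not constant, then $\Pi_U=1$, and (i) would give $X\in L^4$. So $U$ is a real unimodular constant.
\end{proof}

\begin{Remark}
Part (ii) applies to every ergodic regularly varying input with index $\alpha\in(1,4)$, whatever its serial dependence.
\end{Remark}

\appendix
\section{An $L^4$ Estimate on the Real Line}
In this appendix we prove Lemma \ref{L:L4}. Modulating $f$, we may assume $z=0$. Put $g=\chi(D)f$ and write $g(x)=\int e^{ix\xi}F(\xi)\,d\xi$, where $F\in C_c^\infty(-2,2)$. We parametrize the solutions of $\xi_1+\xi_4=\xi_2+\xi_3$ by
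\[(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi,\ \xi+h,\ \xi+k,\ \xi+h+k).\]
Let $n_a$ denote the centered Gaussian density with standard deviation $a$.

\medskip\noindent\textbf{Step 1}: \emph{A monotone quantity.} Define
\begin{align*}
B(h,k)&:=2\pi\int F(\xi_1)\ov{F(\xi_2)}\,\ov{F(\xi_3)}F(\xi_4)\,d\xi,\\
Q(a,b)&:=\iint B(h,k)\,e^{-(a^2h^2+b^2k^2)/2}\,dh\,dk .
\end{align*}
The function $B$ is smooth, symmetric and supported in $[-4,4]^2$. Hence $Q$ is smooth and symmetric. For every $y\in\R$,
\[\int B(h,k)e^{iky}\,dk=2\pi\Big|\int F(\xi)\ov{F(\xi+h)}e^{-i\xi y}\,d\xi\Big|^2\ge0 .\]
Integration against $n_b(y)\,dy$ shows that $\int B(h,k)e^{-b^2k^2/2}dk\ge0$ for all $h$. Consequently $Q$ is non-negative and non-increasing in each variable on $[0,\infty)^2$, and
\begin{equation}\label{E:small}
Q(0,b)-Q(a,b)\le8a^2Q(0,b).
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{E:Q0}
Q(0,b)=\big\|n_{b/\sqrt2}*|g|^2\big\|_{L^2}^2 .
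\end{equation}

\medskip\noindent\textbf{Step 2}: \emph{The quadratic phase.} Let $w_s(x)=\int e^{ix\xi+is\xi^2/2}F(\xi)\,d\xi$. Then $\|w_s\|_{L^4}^4=\iint B(h,k)e^{ishk}\,dh\,dk$. The quotient of a standard normal variable and an independent standard Rayleigh variable has density $\frac12(1+\sigma^2)^{-3/2}$. Computing its characteristic function in two ways gives, for $\tau>0$ and $h\ne0$,
\[\int\frac{e^{i\tau\sigma hk}}{2(1+\sigma^2)^{3/2}}\,d\sigma
=\int_0^\infty re^{-r^2/2}\,e^{-\tau^2h^2k^2/(2r^2)}\,dr
=\int_0^\infty ah^2e^{-a^2h^2/2}\,e^{-(\tau/a)^2k^2/2}\,da .\]
Put $q:=-\partial_1Q\ge0$. By Fubini's theorem,
\[H(\tau):=\int\frac{\|w_{\tau\sigma}\|_{L^4}^4}{2(1+\sigma^2)^{3/2}}\,d\sigma=\int_0^\infty q(a,\tau/a)\,da .\]
By the symmetry of $Q$,
\[-\frac d{da}Q(a,\tau/a)=q(a,\tau/a)-\frac\tau{a^2}\,q(\tau/a,a).\]
We integrate this over $[\sqrt\tau,\infty)$, noting that $Q(a,\tau/a)\to0$ as $a\to\infty$, and substitute $a\mapsto\tau/a$ in the last term. This yields
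\[H(\tau)=Q(\sqrt\tau,\sqrt\tau)+2\int_0^{\sqrt\tau}q(a,\tau/a)\,da .\]

Let $1\le\tau_1\le\tau_2$ and $\tau_2\ge e$. We substitute $b=\tau/a$ for $\tau$ and use $q\ge0$ to enlarge the domain of integration:
\begin{align*}
\int_{\tau_1}^{\tau_2}\int_0^{\sqrt\tau}q(a,\tau/a)\,da\,\frac{d\tau}\tau
&\le\int_{\sqrt{\tau_1}}^\infty\int_0^{\tau_2/b}q(a,b)\,da\,\frac{db}b\\
&=\int_{\sqrt{\tau_1}}^\infty\big(Q(0,b)-Q(\tau_2/b,b)\big)\frac{db}b
\ \le\ (\log\tau_2+4)\,Q(0,\sqrt{\tau_1}).
\end{align*}
In the last step we used monotonicity and, for $b>\tau_2$, inequality \eqref{E:small}. Also $Q(\sqrt\tau,\sqrt\tau)\le Q(0,\sqrt{\tau_1})$ for $\tau\ge\tau_1$. Since $\int_1^2\|w_{\pm\tau\sigma}\|_{L^4}^4\,d\sigma\le CH(\tau)$, we arrive at
\begin{equation}\label{E:parab}
\int_{2\tau_1}^{\tau_2}\|w_{\pm s}\|_{L^4}^4\,\frac{ds}s\le C\log\tau_2\cdot Q(0,\sqrt{\tau_1})
\end{equation}
whenever $2\tau_1\le\tau_2$.

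\medskip\noindent\textbf{Step 3}: \emph{A general phase.} Let $\vep$ be the sign of $\ph''$. For $\Xi=(\xi_1,\dots,\xi_4)\in[-3,3]^4$ define
\[c(\Xi):=\int_0^1\!\!\int_0^1\vep\,\ph''\big((1-a)(1-b)\xi_1+a(1-b)\xi_2+(1-a)b\,\xi_3+ab\,\xi_4\big)\,da\,db .\]
Then $1/K\le c\le K$, and the derivatives of $c$ up to order $5$ are bounded by $K$. In our parametrization the argument of $\ph''$ equals $\xi+ah+bk$, so
\[\ph(\xi_1)-\ph(\xi_2)-\ph(\xi_3)+\ph(\xi_4)=\vep hk\,c(\Xi).\]
Choose a smooth $\omega\ge0$ which equals $1$ on $[\log R^2,\log T]$, vanishes at distance at least $1$ from this interval, and has derivatives up to order $5$ bounded by an absolute constant. Fix $\zeta\in C_c^\infty((-3,3)^4)$ with $\zeta=1$ on $[-2,2]^4$, and put
\[m_s(\Xi):=\zeta(\Xi)\,\omega\big(\log s-\log c(\Xi)\big).\]
The substitution $s=tc(\Xi)$ gives
\[\int_0^\infty\omega(\log t)\|V_tf\|_{L^4}^4\frac{dt}t
=2\pi\int_0^\infty\!\!\iiint m_s(\Xi)\,F(\xi_1)\ov{F(\xi_2)}\,\ov{F(\xi_3)}F(\xi_4)\,e^{i\vep shk}\,d\xi\,dh\,dk\,\frac{ds}s .\]
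The functions $m_s$ vanish unless $R^2/(eK)\le s\le eKT$, and they are uniformly bounded in $C^5(\R^4)$. Hence $m_s(\Xi)=\int_{\R^4}e^{iy\cdot\Xi}\rho_s(y)\,dy$ with $\|\rho_s\|_{L^1}\le C$. The triple integral, multiplied by $2\pi$, therefore equals
\[\int_{\R^4}\rho_s(y)\int w_{\vep s}(x+y_1)\,\ov{w_{\vep s}(x-y_2)}\,\ov{w_{\vep s}(x-y_3)}\,w_{\vep s}(x+y_4)\,dx\,dy .\]
By H\"older's inequality its modulus is at most $C\|w_{\vep s}\|_{L^4}^4$. We now apply \eqref{E:parab} with $\tau_1=R^2/(2eK)$ and $\tau_2=eKT$, which is allowed for $R\ge R_*:=\sqrt{2eK}$. Together with \eqref{E:Q0} this gives
\[\int_{R^2}^T\|V_tf\|_{L^4}^4\frac{dt}t\le C\log T\,\big\|n_a*|g|^2\big\|_{L^2}^2,\qquad a=\frac R{2\sqrt{eK}} .\]

Finally, if $k_0$ is the kernel of $\chi(D)$, then $|g|^2\le\|k_0\|_{L^1}\,|k_0|*|f|^2$. So we may replace $g$ by $f$ on the right-hand side. For $x\in I_n$ we have
\[(n_a*|f|^2)(x)\le C\sum_{n'}(1+|n-n'|)^{-2}[f]_{I_{n'}}^2 .\]
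Young's inequality for sequences gives $\|n_a*|f|^2\|_{L^2}^2\le CR\sum_n[f]_{I_n}^4$, and Lemma \ref{L:L4} is proved. \qed

\end{document}
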